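\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Associated primes of generic monomial ideals]
{Associated primes of generic monomial ideals: exchange and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associated primes of a generic monomial ideal can be shelled, whether
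or not some of them are embedded, and they obey a continuous exchange law
at each minimal prime. This strengthens the chain theorem of Miller,
Sturmfels and Yanagawa. The exchange law is also sufficient for a class of
realization problems which encodes the word problem for groups. Hence no
algorithm decides whether a family of monomial primes is the set of
associated primes of a generic monomial ideal, even when all the primes
have codimension at most $14$. The problem of characterizing these
families, posed by the same authors, therefore has no effective solution.
In codimension at most $2$ it is solved by chordal graphs.
\end{abstract}

\maketitle

\section{Beyond the Chain Condition}

Throughout, $S$ is a polynomial ring in $n$ variables over a field, and
$M\subset S$ is a nonzero proper monomial ideal. We identify a monomial
prime $P$ with the set of variables generating it. Its codimension is then
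$|P|$, and $P^c$ is the set of remaining variables. For a set $\sigma$ of
monomials put $m_\sigma=\lcm(\sigma)$. For monomials $m$ and $w$ we write
$m\prec w$ if $\deg_z m<\deg_z w$ for every variable $z$ dividing $m$.

\begin{dfn}
The ideal $M$ is \emph{generic} \cite{MSY} if, whenever two distinct
minimal generators $g,g'$ have equal positive degree in a variable, some
minimal generator $h$ satisfies $h\prec\lcm(g,g')$. It is \emph{strongly
generic} if no such pair $g,g'$ exists; this is the genericity of
\cite{BPS}. A family $\cA$ of monomial primes is \emph{realizable} if
$\cA=\Ass(S/M)$ for a generic $M$.
\end{dfn}

Without genericity, every nonempty family of nonzero monomial primes
occurs as $\Ass(S/M)$; see \cite{BHR}. Realizable families are much more
special. Building on Yanagawa \cite{Y}, Miller, Sturmfels and Yanagawa
proved that every embedded prime of a generic ideal contains an associated
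prime of codimension one less \cite[Theorem~2.2]{MSY}. This is the
\emph{chain condition}, which Ho\c{s}ten and Thomas \cite{HT} established
for initial ideals of lattice ideals. If a generic $M$ has no embedded
primes, then it is Cohen--Macaulay, and the Stanley--Reisner complex
$V(M)$ of $\rad(M)$ is shellable \cite[Theorem~2.5]{MSY}.

These theorems led to \cite[Problem~2.7]{MSY}, which asks for a
characterization of (i) all realizable families and (ii) those without
embedded primes. Jarrah and Laubenbacher \cite{JL} gave constructions for
(ii) covering matroid complexes, pure shifted complexes and tree
complexes. Prime filtrations of generic ideals are treated in \cite{MQS}
and the papers cited there. We shall strengthen the necessary conditions
and then use them to answer (i).

For a finite set $P$, let $\Delta(P)$ be the simplex of vectors in
$\RR_{\ge0}^P$ with coordinate sum $1$. The support of a vector is the set
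of its nonzero coordinates.

\begin{dfn}\label{exdef}
Let $P$ be a minimal member of a family $\cA$ of monomial primes. A set
$E\subseteq P^c$ is \emph{exchangeable} into $P$ if there is a map
$\varphi\colon E\to P$ such that
$$
  \bigl(P\setminus\varphi(E')\bigr)\cup E'\ \in\ \cA
$$
for every $E'\subseteq E$ on which $\varphi$ is injective. The family
$\cA$ has the \emph{continuous exchange property} if for every minimal
$P\in\cA$ there is a continuous map $f\colon\Delta(P)\to\RR_{\ge0}^{P^c}$
such that, for all $\theta\in\Delta(P)$:
\begin{itemize}
\item[(E1)] some monomial of the ideal $\bigcap_{Q\in\cA}Q$ is nonzero at
the point $(\theta,f(\theta))\in\RR^n$;
\item[(E2)] if $E\subseteq\supp f(\theta)$, and no member of $\cA$
contained in $P\cup E$ has codimension greater than $|P|$, then $E$ is
exchangeable into $P$.
\end{itemize}
\end{dfn}

\begin{thm}\label{main}
Let $M$ be generic and $\cA=\Ass(S/M)$.

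(a) The members of $\cA$ can be listed as $P_1,\dots,P_m$, with $P_1$
prescribed arbitrarily, so that for all $i<j$ there is an $l<j$ with
$$
  P_l\subseteq P_i\cup P_j,\qquad |P_l\setminus P_j|\le1,\qquad
  |P_j\setminus P_l|\le1 .
$$

(b) The family $\cA$ has the continuous exchange property.
\end{thm}

Part (a) contains the chain condition. Given an embedded prime $P$, start
the list with a prime $P_1\subsetneq P$, and take $i=1$ and $P_j=P$. When
there are no embedded primes, (a) says that $V(M)$ is shellable from any
facet. Its proof is a small extension of the argument in \cite{MSY}. The
essential new restriction is (b), which does not follow from (a).

\begin{exmp}
Let $\cA$ consist of the minimal primes of
$$
  \langle x_1x_3,\,x_1x_4,\,x_2x_4,\,x_2x_5,\,x_3x_5\rangle .
$$
They are the complements of the edges of a pentagon, so (a) holds. Take
$P=\{x_3,x_4,x_5\}$ and $E=\{x_1,x_2\}$. Single exchanges force
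$\varphi(x_1)=x_3$ and $\varphi(x_2)=x_5$, but
$\{x_1,x_2,x_4\}\notin\cA$. By (E2), the two coordinates of a map
$f=(f_1,f_2)$ are therefore never both positive. Now follow the boundary of
$\Delta(P)$ from the vertex $x_3$ through $x_4$ to $x_5$. By (E1), $f$ has
no zero on this path, $f_1>0$ at its start, and $f_2>0$ at its end. No
continuous $f$ does this.
\end{exmp}

One would like to continue adding necessary conditions until they yield a
test for realizability. This cannot be done.

\begin{thm}\label{undec}
No algorithm decides, given $n$ and a family $\cA$ of monomial primes in
$n$ variables, whether $\cA$ is realizable. This remains true if all
members of $\cA$ have codimension at most $14$. The same holds with
strongly generic ideals in place of generic ones.
\end{thm}

We deduce this from Theorem~\ref{converse}, a converse to
Theorem~\ref{main}(b) for a large class of radicals. The ideals
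constructed there may have embedded primes, and we do not settle part (ii)
of the problem in general.

\section{Free Sets of Generators}

This section contains the proof of Theorem~\ref{main}. We begin with a
standard description of associated primes, which needs no genericity.

\begin{lem}\label{witness}
Let $M$ be generated by a finite set $G$ of monomials. A nonempty set $Q$
of variables belongs to $\Ass(S/M)$ if and only if there are $g_z\in G$
for $z\in Q$, with $b_z:=\deg_z g_z>0$, such that
\begin{itemize}
\item[(W1)] $\deg_z g_y<b_z$ for all distinct $y,z\in Q$;
\item[(W2)] no $g\in G$ has $\deg_z g<b_z$ for all $z\in Q$.
\end{itemize}
\end{lem}

\begin{proof}
Given the $g_z$, multiply $\prod_{z\in Q}z^{b_z-1}$ by high powers of the
other variables. The resulting monomial $w$ satisfies $M:w=Q$. Conversely,
let $M:w=Q$ for a monomial $w$, and choose $g_z\in G$ dividing $zw$. Then
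$b_z=\deg_z w+1$, which gives (W1). A generator violating (W2) would
divide $w$ times a monomial in the variables of $Q^c$, contrary to
$M:w=Q$.
\end{proof}

We call $(g_z)_{z\in Q}$ a \emph{witness} for $Q$.

For the rest of this section $M$ is generic and $G$ is its minimal
generating set. Given a set $B$ of variables, write $m\prec_B w$ if
$\deg_z m<\deg_z w$ for every $z\in B$ dividing $m$. Call
$\sigma\subseteq G$ \emph{$B$-free} if no $h\in G$ satisfies
$h\prec_B m_\sigma$. Subsets of $B$-free sets are $B$-free. The
\emph{blocks} of a $B$-free set $\sigma$ are
$$
  C_g\ =\ \{z\in B\mid \deg_z g=\deg_z m_\sigma>0\},\qquad g\in\sigma .
$$
They are nonempty, since $g\not\prec_B m_\sigma$. They are disjoint, since
a variable in $C_g\cap C_{g'}$ would give a generator
$h\prec\lcm(g,g')$. A \emph{transversal} is a set consisting of one
variable from each block.

The next lemma is a local form of the link between Scarf faces and
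irreducible components used in \cite{BPS,MSY,Y}. We give a direct proof.

\begin{lem}\label{transversal}
If $\sigma\ne\emptyset$ is a maximal $B$-free set, then every transversal
of its blocks is an associated prime of $M$.
\end{lem}

\begin{proof}
Let $Q$ be a transversal, and let $g_z\in\sigma$ be the generator whose
block contains $z\in Q$. Then $b_z=\deg_z m_\sigma$, and (W1) holds.
Suppose that (W2) fails. Among the generators violating it, choose $h$ so
that the $B$-part of $w=\lcm(m_\sigma,h)$ is minimal under divisibility.
Note that $h\notin\sigma$. By the maximality of $\sigma$, some $h'\in G$
satisfies $h'\prec_B w$. Since $\deg_z w=b_z$ for $z\in Q$, this $h'$ also
violates (W2).

As $\sigma$ is $B$-free, there is a $y\in B$ with
$\deg_y w>\deg_y m_\sigma$. Then $\deg_y h'<\deg_y w$ as well. Hence the
$B$-part of $\lcm(m_\sigma,h')$ properly divides that of $w$, contrary to
the choice of $h$.
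\end{proof}

\begin{rem}\label{scarf}
The \emph{Scarf complex} $\Delta_M$ consists of the sets
$\sigma\subseteq G$ whose label $m_\sigma$ belongs to no other subset. It
supports the minimal free resolution of $S/M$ \cite[Theorem~1.5]{MSY}. Its
faces are free with respect to the set of all variables, because
$h\prec m_\sigma$ implies $m_{\sigma\cup\{h\}}=m_{\sigma\setminus\{h\}}$.
So Lemma~\ref{transversal} produces an associated prime whose codimension
is the projective dimension of $S/M$. In the list of
Theorem~\ref{main}(a), started at a prime of least codimension, the first
prime of each larger codimension is embedded, and no codimension is
skipped. This recovers the remaining assertion of
\cite[Theorem~2.2]{MSY}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Add a high power $z^D$ of every variable to $M$, and let $\Gamma$ be
the Scarf complex of the resulting ideal. We use two facts from
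\cite[\S2]{MSY}, due to \cite{BPS} in the strongly generic case. First,
$\Gamma$ is a regular triangulation of an $(n-1)$-simplex. Second,
$\Ass(S/M)$ consists of the primes $P(\Phi)=\{z\mid z^D\notin\Phi\}$,
where $\Phi$ runs over the facets of $\Gamma$.

A regular triangulation has a shelling beginning at any given facet: take
the line shelling of the lower hull along a vertical line through a
general point of that facet \cite[Lecture~8]{Z}. Begin at a facet with
prime $P_1$, and list the primes in order of first appearance. Let
$\Phi_j$ be the first facet with prime $P_j$. For $i<j$ the shelling
provides a facet $\Phi$ preceding $\Phi_j$ which contains
$\Phi_i\cap\Phi_j$ and differs from $\Phi_j$ in one vertex. Then
$P_l=P(\Phi)$ has the required properties.

(b) Let $P$ be a minimal prime. Every $g\in G$ involves a variable of $P$,
so
$$
  \rho_g(\theta)\ =\ \min\Bigl\{\frac{\theta_z}{\deg_z g}\ \Big|\
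  z\in P,\ z\text{ divides }g\Bigr\}
  \qquad\text{and}\qquad \rho=\max_{g\in G}\rho_g
$$
are continuous functions on $\Delta(P)$. For each $z\in P$, the minimality
of $P$ gives a generator whose only variable from $P$ is $z$. Hence
$\rho>0$ everywhere.

The set $\sigma(\theta)=\{g\mid\rho_g(\theta)=\rho(\theta)\}$ is $P$-free.
Indeed, $\deg_z m_{\sigma(\theta)}\le\theta_z/\rho(\theta)$ for $z\in P$,
so $h\prec_P m_{\sigma(\theta)}$ would give
$\rho_h(\theta)>\rho(\theta)$. It follows that
$\max_{g\in\sigma}(\rho-\rho_g)$ is positive on $\Delta(P)$ whenever
$\sigma$ is not $P$-free. By compactness there is an $\varepsilon>0$ such
that
$$
  \sigma_\varepsilon(\theta)\ =\
  \{g\in G\mid \rho(\theta)-\rho_g(\theta)<\varepsilon\}
$$
is $P$-free for every $\theta$. Writing $x_+=\max(x,0)$, define
$$
  f(\theta)\ =\ \sum_{g\in G}
  \bigl(\rho_g(\theta)-\rho(\theta)+\varepsilon\bigr)_+\cdot
  (\deg_z g)_{z\in P^c}.
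$$
Each $g\in\sigma(\theta)$ is nonzero at $(\theta,f(\theta))$, which proves
(E1).

For (E2), enlarge $\sigma_\varepsilon(\theta)$ to a maximal $P$-free set
$\sigma$. By Lemma~\ref{transversal} and the minimality of $P$, its only
transversal is $P$. So $|\sigma|=|P|$, and the blocks are the singletons
of $P$. Let $E$ be as in (E2), and put $B=P\cup E$. The set $\sigma$ is
$B$-free. It is a maximal $B$-free set, since otherwise
Lemma~\ref{transversal} would give an associated prime inside $B$ with
more than $|P|$ elements. Every variable of $E$ divides $m_\sigma$. Thus
the blocks of $\sigma$ in $B$ partition $B$, and each contains exactly one
variable of $P$. Let $\varphi(z)$ be the variable of $P$ in the block of
$z\in E$. The sets $(P\setminus\varphi(E'))\cup E'$ of
Definition~\ref{exdef} are transversals, so they belong to $\cA$.
\end{proof}

\section{Generic Ideals from Continuous Maps}\label{construction}

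Theorem~\ref{main}(b) extracts a continuous map from a generic ideal. We
now go in the opposite direction. Write $\Delta_q=\Delta(\{1,\dots,q\})$,
and let $|\alpha|$ be the coordinate sum of a vector $\alpha$.

\begin{dfn}
Let $q\ge1$ and $s\ge2$. A \emph{carrier problem} consists of a finite
geometric simplicial complex $L\subseteq\Delta_s$ with rational vertices,
and nonempty subcomplexes $L_\tau$ indexed by the nonempty sets
$\tau\subseteq\{1,\dots,q\}$, such that $L_\tau\subseteq L_{\tau'}$ for
$\tau\subseteq\tau'$. A \emph{solution} is a continuous map
$\psi\colon\Delta_q\to L$ with $\psi(\theta)\in L_{\supp\theta}$ for all
$\theta$.
\end{dfn}

We attach a squarefree ideal to a carrier problem. Let
$\lambda_v\colon L\to[0,1]$ be the barycentric coordinate of the vertex
$v$. Choose a positive integer $N$ such that, for all $\xi,\xi'\in L$ and
all $v$,
\begin{equation}\label{mesh}
  \|\xi-\xi'\|_\infty\le 4s/N\quad\Longrightarrow\quad
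  |\lambda_v(\xi)-\lambda_v(\xi')|<1/s .
\end{equation}
Define $p(\xi)\in\NN^s$ by $p_k(\xi)=\lfloor N\xi_k\rfloor+1$, so that
\begin{equation}\label{size}
  N+1\ \le\ |p(\xi)|\ \le\ N+s .
\end{equation}
Put $K=N+3s+1$ and $\Lambda=\{a\in\NN^s\mid |a|=K\}$. The variables of $S$
are
$$
  t_1,\dots,t_q,\qquad u_1,\dots,u_s,\qquad
  x_{k,a}\quad(1\le k\le s,\ a\in\Lambda).
$$
For $c\in\NN^s$ and $a\in\Lambda$ set
$$
  X(c)=\prod_{k=1}^s\,\prod_{a'\in\Lambda}x_{k,a'}^{(c_k-a'_k)_+},\qquad
  U(c)=u^c\,X(c),\qquad
  W_a=\prod_{k=1}^s\,\prod_{a'\ne a}x_{k,a'} .
$$
As in polarization, the support of $X(c)$ records which thresholds the
coordinates of $c$ exceed. Write $t^\tau=\prod_{i\in\tau}t_i$, and let $I$
be the radical of the ideal generated by all monomials
\begin{equation}\label{Igens}
  U(a),\qquad t_iu_k,\qquad t_iW_a,\qquad t^\tau X(p(\xi)),
\end{equation}
where $a\in\Lambda$ and $\xi\in L_\tau$. This list is finite. Both $N$ and
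$I$ can be computed from the carrier problem, because testing \eqref{mesh}
and finding the values of $p$ on $L_\tau$ only require solving rational
linear inequalities. Finally put
$$
  P=\{t_1,\dots,t_q,u_1,\dots,u_s\},\qquad
  E_a=\{x_{1,a},\dots,x_{s,a}\}.
$$
Call a family $\cA$ of monomial primes \emph{admissible} if its
intersection is $I$ and every member contained in some $P\cup E_a$ has
codimension $q+s$.

\begin{thm}\label{converse}
The following are equivalent.

(a) The carrier problem has a solution.

(b) There is a strongly generic ideal $M$ such that $\Ass(S/M)$ is
admissible and all its members have codimension at most $q+2s+1$.

(c) Some admissible family is realizable.

(d) Some admissible family has the continuous exchange property.
\end{thm}

Clearly (b) implies (c), and (c) implies (d) by Theorem~\ref{main}. Both
remaining implications use the following observation, where $e_k$ denotes
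a unit vector.
\begin{itemize}
\item[$(*)$] A monomial prime $Q\subseteq P\cup E_a$ containing $I$
contains every $t_i$ and, for each $k$, at least one of $u_k$ and
$x_{k,a}$. In particular $|Q|\ge q+s$.
\end{itemize}
This follows from $t_iW_a\in Q$ and $U(Ke_k)\in Q$.

\begin{proof}[Proof that (d) implies (a)]
Let $\cA$ be as in (d). By $(*)$, $P$ is a minimal prime of $I$, and hence
a minimal member of $\cA$. No $E_a$ is exchangeable into $P$. Indeed,
$(*)$ applied to single exchanges forces $\varphi(x_{k,a})=u_k$.
Exchanging all of $E_a$ then gives $\{t_1,\dots,t_q\}\cup E_a$, and this
prime does not contain $U(a)$. So the map $f$ of Definition~\ref{exdef}
satisfies
\begin{equation}\label{blocked}
  E_a\not\subseteq\supp f(\theta)\qquad
  \text{for all $a\in\Lambda$ and $\theta\in\Delta(P)$.}
\end{equation}

Regard $\Delta_q$ as the face $u=0$ of $\Delta(P)$, and put
$y(\theta)=(\theta,f(\theta))$ for $\theta\in\Delta_q$. The monomials
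$U(a)$ and $t_iu_k$ vanish at $y(\theta)$. So does $t_iW_a$, by
\eqref{blocked}. By (E1), at least one monomial $\mu=t^\tau X(p(\xi))$ of
\eqref{Igens} is positive at $y(\theta)$. We call such monomials
\emph{active} at $\theta$. For each $\mu$ of this form fix a point
$\xi_\mu\in L_\tau$ giving rise to it, and a vertex $v_\mu$ with
$\lambda_{v_\mu}(\xi_\mu)\ge1/s$. Such a vertex exists because the faces
of $L$ have at most $s$ vertices.

Let $\mu$ and $\nu$ be active at $\theta$, and let $c$ be the
coordinatewise maximum of $p(\xi_\mu)$ and $p(\xi_\nu)$. Then
$x_{k,a}\in\supp f(\theta)$ whenever $a_k<c_k$. If $|c|-s\ge K$, some
$a\in\Lambda$ has $a_k<c_k$ for all $k$, contrary to \eqref{blocked}.
Therefore $|c|\le N+4s$. By \eqref{size}, the vectors $p(\xi_\mu)$ and
$p(\xi_\nu)$ differ by at most $4s-1$ in each coordinate, so
$\|\xi_\mu-\xi_\nu\|_\infty<4s/N$. Now \eqref{mesh} gives
$\lambda_{v_\nu}(\xi_\mu)>0$.

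Thus all vertices $v_\nu$ with $\nu$ active lie in the smallest face of
$L$ containing $\xi_\mu$. This face belongs to
$L_\tau\subseteq L_{\supp\theta}$. Hence
$$
  \psi(\theta)\ =\
  \frac{\sum_\nu \nu(y(\theta))\,v_\nu}{\sum_\nu \nu(y(\theta))},
$$
with $\nu$ running over the monomials of the last kind in \eqref{Igens},
is a solution.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Let $\psi$ be a solution. For $0\ne\alpha\in\NN^q$ abbreviate
$\pi(\alpha)=p(\psi(\alpha/|\alpha|))$. By uniform continuity there is an
integer $R>q$ such that
\begin{equation}\label{close}
  \pi_k(\alpha)\le\pi_k(\alpha')+1\qquad\text{for all $k$}
\end{equation}
whenever $|\alpha|,|\alpha'|\ge R-q$ and $\alpha,\alpha'\le\gamma$ for
some $\gamma\in\NN^q$ with $|\gamma|\le R+2q$. Indeed, such $\alpha$ and
$\alpha'$ differ by at most $3q$ in each coordinate. Form the following
list, with $a\in\Lambda$, $1\le k\le s$ and $1\le i\le q$:
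$$
\begin{array}{lll}
 \text{(G1)} & U(a); & \\[2pt]
 \text{(G2)} & t^\alpha\,U\bigl((\pi_k(\alpha)+2)e_k\bigr),
             & |\alpha|=R-q;\\[2pt]
 \text{(G3)} & t^\alpha X(\pi(\alpha)), & |\alpha|=R;\\[2pt]
 \text{(G4)} & t^\alpha\,W_a^{K+1}, & |\alpha|=R+q;\\[2pt]
 \text{(G5)} & t_i^{R+q+1}u_k\ \text{ and }\ (t^\tau)^{R+q+1}X(p(\xi)),
             & \xi\in L_\tau .
\end{array}
$$
All these monomials lie in $I$; for (G3) this holds because
$\psi(\alpha/|\alpha|)\in L_{\supp\alpha}$. Every support occurring in
\eqref{Igens} occurs in the list. So the list generates an ideal with
radical $I$.

Number the monomials $1,\dots,r$, and replace each positive exponent $e$
of the $j$-th one by $(r+1)e-j$. This preserves supports and strict
inequalities between exponents, and it removes all ties between positive
exponents of different monomials. The ideal $M$ generated by the new
monomials is therefore strongly generic with radical $I$. We continue to
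name the generators by their original formulas.

Suppose that the $x$-part of the $j$-th monomial was $X(c)$, and put
$A=(r+1)c_k-j$. Its new degree in $x_{k,a}$ is $(A-(r+1)a_k)_+$. For types
(G1) and (G2), its new degree in $u_k$ is $A_+$. All of these are weakly
increasing functions of $A$. For a fixed $k$ we conclude:
\begin{itemize}
\item[$(**)$] Two variables $x_{k,a},x_{k,a'}$ never order two generators
outside (G4) in opposite ways by degree. The same holds for $u_k$ and
$x_{k,a}$ on generators of types (G1) and (G2).
\end{itemize}

Let $Q\in\Ass(S/M)$, with a witness $(g_z)$ and exponents $b_z$ as in
Lemma~\ref{witness}.

\smallskip
\emph{The bound $|Q|\le q+2s+1$.}
Let $Q'=Q\setminus P$. If no $g_z$ with $z\in Q'$ has type (G4), then (W1)
and $(**)$ allow at most one variable $x_{k,a}\in Q'$ for each $k$. So
$|Q'|\le s$. Otherwise, note that a generator of type (G4) has the same
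exponent on all its $x$-variables, and that this exponent exceeds every
$x$-exponent of the other types. Choose $z\in Q'$ with $g_z$ of type (G4)
and this exponent largest, say $g_z=t^\alpha W_a^{K+1}$. By (W1), no other
variable of $Q'$ divides $g_z$. Hence $Q'\subseteq\{z\}\cup E_a$ and
$|Q'|\le s+1$.

\smallskip
\emph{Admissibility.}
Suppose that $Q\subseteq P\cup E_a$ and $|Q|>q+s$. By $(*)$, $Q$ contains
every $t_i$, and it contains both $u=u_k$ and $x=x_{k,a}$ for some $k$.
Call a generator \emph{low} if its degree in $t_i$ is less than $b_{t_i}$
for every $i$. By (W1), $g_u$ and $g_x$ are low. Put
$\beta_i=\lfloor b_{t_i}/(r+1)\rfloor$ and $\gamma=\beta+(1,\dots,1)$. For
a generator with original $t$-part $t^\alpha$ we have
\begin{equation}\label{low}
  \alpha\le\beta\quad\Longrightarrow\quad\text{low}
  \quad\Longrightarrow\quad\alpha\le\gamma .
\end{equation}
If $|\beta|\ge R+q$, then some $t^\alpha W_a^{K+1}$ is low. It involves no
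variable of $Q$ other than the $t_i$, so it violates (W2). Hence
$|\beta|<R+q$ and $|\gamma|<R+2q$. In particular no generator of type (G5)
is low, and \eqref{close} applies to all low generators of types (G2) and
(G3).

Since $g_u$ involves $u$, it has type (G1) or (G2). By (W1) and $(**)$,
$g_x$ then has type (G3) or (G4). Suppose it has type (G4). As it involves
$x$, it involves all of $E_a$. So for $z\in Q\cap E_a$ the number
$b_z\ge\deg_z g_x$ exceeds every $x$-exponent of type (G3). Also
$|\beta|\ge R$ by \eqref{low}, so some generator of type (G3) is low. That
generator involves no $u_l$, and it violates (W2). We conclude that
$g_x=t^\alpha X(\pi(\alpha))$ with $|\alpha|=R$, and hence
$|\beta|\ge R-q$.

Suppose that $g_u$ has type (G2), so that
$g_u=t^{\alpha'}U((\pi_k(\alpha')+2)e_k)$. By \eqref{close},
$$
  \pi_k(\alpha')+2-a_k\ >\ \pi_k(\alpha)-a_k\ >\ 0 .
$$
Thus $\deg_x g_u>\deg_x g_x$, contrary to (W1).

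Therefore $g_u=U(c)$ with $c\in\Lambda$. Choose $\alpha'\le\beta$ with
$|\alpha'|=R-q$. By \eqref{size} we have
$\sum_l(\pi_l(\alpha')+2)\le N+3s<|c|$, so $\pi_l(\alpha')+2<c_l$ for some
$l$. The generator $t^{\alpha'}U((\pi_l(\alpha')+2)e_l)$ is low. In each
of its variables other than the $t_i$, its degree is smaller than that of
$g_u$. Since $\deg_z g_u\le b_z$ for all $z\in Q$, it violates (W2). This
contradiction, together with $(*)$, shows that $\Ass(S/M)$ is admissible.
\end{proof}

The solution $\psi$ affects the exponents and the number of generators of
$M$. It affects neither the set of variables nor the ideal $I$. This is
what the next section exploits.

\section{The Realization Problem}

To prove Theorem~\ref{undec} we express the contractibility of a loop as a
carrier problem by cutting the loop into three arcs. This device comes
from distributed computing \cite{GK,HR}. A result of a similar flavor, for
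nerves of good covers, is due to Tancer and Tonkonog \cite{TT}.

\begin{proof}[Proof of Theorem~\ref{undec}]
By the Novikov--Boone theorem \cite[Chapter~12]{R} there is a finitely
presented group $\Pi$ with unsolvable word problem. By a theorem of
Stallings, every finite $2$-complex is homotopy equivalent to a compact
polyhedron embedded in $\RR^4$; see \cite{DR}. So the interior of the
$4$-simplex $\Delta_5$ contains a connected compact polyhedron $Y$ with
fundamental group $\Pi$. Some open neighborhood of $Y$ retracts onto $Y$.
Inside it choose a connected compact polyhedron $L$ with rational vertices
whose interior contains $Y$. The retraction shows that $\Pi$ injects into
the fundamental group of $L$. Represent the generators of $\Pi$ by
rational polygonal loops in the interior of $L$ with a common base point.
All of these data are fixed once and for all.

Given a nonempty word $w$, concatenate the corresponding loops and move
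the vertices slightly into rational general position. The permitted size
of this motion does not depend on $w$. We obtain a simple closed polygon
which is contractible in $L$ if and only if $w=1$ in $\Pi$. Compute a
rational triangulation of $L$ having this polygon as a subcomplex. Let
$L_{\{1\}},L_{\{2\}},L_{\{3\}}$ be three distinct vertices of the polygon,
let $L_{\{i,j\}}$ be the three arcs into which they divide it, and let
$L_{\{1,2,3\}}=L$. Since arcs are contractible, this carrier problem has a
solution if and only if the polygon is contractible in $L$.

Here $q=3$ and $s=5$, so $q+2s+1=14$. Compute $I$, and list the finitely
many admissible families whose members have codimension at most $14$. By
Theorem~\ref{converse}, $w=1$ if and only if one of them is realizable,
and also if and only if one of them is realized by a strongly generic
ideal. An algorithm for either question would solve the word problem of
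$\Pi$.
\end{proof}

\begin{cor}
There is no computable function $F$ such that every realizable family in
$n$ variables is realized by a generic ideal with at most $F(n)$
generators.
\end{cor}

\begin{proof}
Replace the positive exponents of each variable in the minimal generators
by their ranks, keeping ties. This preserves genericity and, by
Lemma~\ref{witness}, the associated primes. So a bound $F(n)$ on the
number of generators would also bound the exponents, and realizability
could be decided by a finite search.
\end{proof}

In small codimension the problem does have an explicit answer. Recall that
a graph is \emph{chordal} if it has no induced cycle of length at least
$4$.

\begin{prop}\label{chordal}
Let $\cA$ be a nonempty family of monomial primes of codimension $1$ or
$2$. Let $H$ be the graph on the variables whose edges are the pairs not
in $\cA$. Then $\cA$ is realizable if and only if $H$ is chordal and, for
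each $\{z\}\in\cA$, the neighbors of $z$ in $H$ form a clique.
\end{prop}

\begin{proof}
Given monomial generators of an ideal, let $T_z$ be the set of those of
least degree in $z$. The prime $\{z\}$ is associated exactly when this
degree is positive. The prime $\{y,z\}$ is associated exactly when setting
the other variables to $1$ gives a nonprincipal ideal, that is, when
$T_y\cap T_z=\emptyset$.

Suppose that $M$ realizes $\cA$. By Remark~\ref{scarf}, $\Delta_M$ has
dimension at most $1$. A labeled complex supports a resolution if and only
if, for each monomial, the faces whose labels divide it form an empty or
acyclic subcomplex \cite[Proposition~4.5]{MS}. So $\Delta_M$ is a tree and
each $T_z$ spans a subtree. Thus $H$ is an intersection graph of subtrees
of a tree, and is chordal \cite{G}. If $\{z\}\in\cA$, genericity forces
$T_z$ to be a single vertex, so the neighbors of $z$ form a clique.

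Conversely, the maximal cliques of a chordal graph $H$ are the nodes of a
tree in which the cliques containing $z$ form a subtree $T'_z$ \cite{G}.
If $\{z\}\in\cA$, then $T'_z$ is a single node. Attach to each node $v$
the monomial $g_v$ whose degree in $z$ is the distance from $v$ to $T'_z$,
increased by $1$ if $\{z\}\in\cA$. Break ties as in
Section~\ref{construction}. The resulting ideal is strongly generic and
has $T_z=T'_z$. So its associated primes of codimension at most $2$ are
the members of $\cA$. If $v$ is an interior node of the path from $v'$ to
$v''$, then $g_v\prec\lcm(g_{v'},g_{v''})$. Among any three nodes, two are
nonadjacent. Hence no witness with three or more members satisfies (W2).
\end{proof}

Lemma~\ref{transversal} also answers \cite[Problem~2.7(ii)]{MSY} for
spheres. Yanagawa showed that a generic Gorenstein ideal is a complete
intersection \cite[Corollary~2.11]{Y}. In the next statement the
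Gorenstein condition is placed only on the radical.

\begin{prop}
A homology sphere equals $V(M)$ for a Cohen--Macaulay generic ideal $M$ if
and only if it is a join of boundaries of simplices.
\end{prop}

\begin{proof}
The Stanley--Reisner ideal of such a join is a complete intersection, and
is strongly generic. Conversely, let $M$ be generic and Cohen--Macaulay of
codimension $c$, with $V(M)$ a homology sphere. Replace every label of
$\Delta_M$ by its radical. By the acyclicity criterion just quoted, the
relabeled complex supports a free resolution of $S/\rad(M)$. By Hochster's
formula \cite[Corollary~5.12]{MS}, the $c$-th Betti number of $S/\rad(M)$
in degree $(1,\dots,1)$ is the dimension of $\widetilde H^{n-c-1}(V(M))$,
which is nonzero. So some face $\sigma\in\Delta_M$ with $c$ elements has a
label involving every variable.

This face is free, and it is a maximal free set because all associated
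primes have codimension $c$. Its blocks partition the variables. By
Lemma~\ref{transversal}, the complements of their transversals are facets
of $V(M)$. These facets form the join of the boundaries of the simplices
on the blocks, a sphere of the same dimension as $V(M)$. A nonzero top
cycle of a homology sphere uses every facet, so this join is all of
$V(M)$.
\end{proof}

Our results leave two questions open.

\begin{prob}
(i) Is realizability decidable for families without embedded primes?

(ii) What is the largest $c$ for which realizability is decidable when all
primes have codimension at most $c$? By Proposition~\ref{chordal} and
Theorem~\ref{undec}, it lies between $2$ and $13$.
\end{prob}

\end{document}
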